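# Vision-Stable Art Galleries: A Linear Discretization and a Polynomial-Time Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The art gallery problem asks for a smallest set of guards that together see a polygon $P$. Hengeveld and Miltzow call $P$ *vision-stable* for an angle $\delta$ if the optimum does not change when the guards gain or lose an angle $\delta$ of vision at reflex vertices. For such a simple polygon with $r$ reflex vertices, they construct $O(r^4/\delta^2)$ candidates that contain an optimal solution, and they select one by integer programming.

We improve both steps. First, $O(r/\delta^2)$ candidates suffice, even if $P$ has holes. This is tight for candidate sets that can replace every diminished guard. Second, for simple polygons the integer program is not needed: an optimal solution can be found in time $(2r)^{O(1/\delta^2)}L^{O(1)}$, where $L$ is the bit length of the input. Thus, for every fixed $\delta$, the problem is solvable in polynomial time on simple vision-stable polygons. Previously, only fixed-parameter algorithms were known.

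## 1 Introduction

The worst inputs of a problem may have little in common with the inputs one meets. The art gallery problem is an extreme case. It is $\exists\mathbb R$-complete [1], and yet instances with hundreds of vertices are routinely solved to optimality [12, 18].

**Motivation.** Practical solvers replace the polygon by finitely many *candidates* and *witnesses*, and then solve a set cover problem. An explanation of their success has to answer two questions. Why does a small discretization contain an optimal solution? And why is the resulting set cover instance easy? Hengeveld and Miltzow [12] introduced vision-stability to answer the first question. We sharpen their answer and show that the same assumption bears on the second.

**Related work.** Even for simple polygons, the problem is APX-hard [9]. Bonnet and Miltzow [5] approximate it within a logarithmic factor under general position assumptions. Elbassioni [10] gives a deterministic approximation algorithm that may leave a small area unguarded. Das, Filtser, Katz and Mitchell [8] study a different notion of robust vision and obtain a bicriteria approximation with a factor polynomial in the inverse robustness. Agrawal et al. [2] give FPT algorithms in $r$ for variants in which the guards or the guarded points are vertices.

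The closest work is [12]. For simple polygons with $n$ vertices and vision-stability $\delta$, it gives

- a candidate set of size $O(r^4/\delta^2)$;
- a *one-shot* algorithm, which spends $O(r^8\delta^{-4}\log n+n\log n)$ time and then solves one integer program;
- for fixed $\delta$, FPT algorithms in $r$ and in the chord-visibility width.

Meijer and Miltzow [16] list improving this discretization as an open question, and we know of no later improvement.

**Contribution.** We write $\mathrm{vis}_{-\delta}(p)$ for the region seen by a diminished guard $p$, and $\mathrm{opt}(P,-\delta)$ for the least number of such guards that see $P$. Section 2 has the definitions. Our algorithms always return an ordinary guard set of size at most $\mathrm{opt}(P,-\delta)$. This set is optimal whenever $\mathrm{opt}(P,-\delta)=\mathrm{opt}(P)$, and in particular when $P$ has vision-stability $\delta$. Throughout, $r\ge1$ and $0<\delta\le1$.

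**Discretization.** We move the angular capacity of [12] from faces to segments, where it satisfies a triangle inequality. Our candidates are a net for this distance, together with the reflex vertices.

**Theorem 1 (Candidate Set).** *Let $P$ be a polygon, possibly with holes. In time polynomial in $n$ and $1/\delta$ one can compute a set $C$ of $O(r/\delta^2)$ points such that for every $p\in P$ there is a $c\in C$ with $\mathrm{vis}_{-\delta}(p)\subseteq\mathrm{vis}(c)$. If $P$ has vision-stability $\delta$, then $C$ contains an optimal solution.*

Proposition 11 shows that sets with the first property can require $\Omega(r/\delta^2)$ points.

**One-shot algorithm.** The same net serves as the witness set.

**Theorem 2 (One-Shot Algorithm).** *Let $P$ be a polygon, possibly with holes. A guard set of size at most $\mathrm{opt}(P,-\delta)$ can be found by polynomial preprocessing and one integer program with $O(r/\delta^2)$ variables and constraints. For simple $P$, the preprocessing takes $O(r^4\delta^{-4}\log n+n\log n)$ time on a real RAM.*

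**Polynomial-time algorithm.** Our main result removes the integer program. For fixed $\delta$, it replaces both FPT results of [12] by polynomial time.

**Theorem 3 (Polynomial Time).** *Let a simple polygon $P$ and an angle $\delta$ be given by rational numbers of total bit length $L$. A guard set of size at most $\mathrm{opt}(P,-\delta)$ can be computed deterministically in time $(2r)^{O(1/\delta^2)}L^{O(1)}$. It is optimal if $P$ has vision-stability $\delta$.*

A sightline of a diminished guard stays away from the reflex vertices, by a distance proportional to the distance from its nearer end. We use this room to route all such sightlines through shared tiles. Guarding then becomes a reachability problem in an acyclic graph, and this graph has treewidth $O(\delta^{-2}\log 2r)$.

Several ingredients have precedents. The clearance condition resembles the cigar condition for uniform domains [15]. Our wide and narrow points echo Bishop's thick-thin decomposition [3]. Packing of fat regions is applied to guarding in [8]. The treewidth bound is inspired by the logarithmic treewidth of planar hyperbolic graphs [7, 13, 14], although we prove it directly.

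**Limitations.** The one-shot algorithm of [12] also certifies its answer: it either proves optimality or reports that $\delta$ was too large. Ours do not. On an unstable polygon they return a valid guard set that may not be minimum. If a certificate is wanted, the integer program of [12] can be run afterwards. Our constants are large, and we make no claim about practical performance.

**Future research.**

- Can the dependence on $\delta$ be moved out of the exponent in Theorem 3?
- Can optimality be certified in polynomial time for fixed $\delta$?
- What is the complexity for fixed $\delta$ in polygons with holes?

## 2 Vision Stability

In this section, we recall the definition and develop the distance on which both algorithms rest. Holes are allowed here and in Section 3.

### 2.1 Definition

The polygon $P$ is closed, and $R$ is its set of reflex vertices. Points $p,q$ *see* each other if $\mathrm{seg}(p,q)\subseteq P$. The set of points seen by $p$ is $\mathrm{vis}(p)$. We write $|pq|$ for Euclidean distance and $\Delta(p,v,q)$ for a closed, possibly degenerate, triangle.

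Let $v\ne q$ be a reflex vertex that $q$ sees. Following [12], let $A(q,v,\delta)$ be the union of the segments in $P$ that start at $v$ and whose direction differs from $v-q$ by at most $\delta$. Adding all these sets to $\mathrm{vis}(q)$ gives $\mathrm{vis}_\delta(q)$. Removing them and taking the closure gives $\mathrm{vis}_{-\delta}(q)$. The least number of such regions that cover $P$ is $\mathrm{opt}(P,\delta)$ or $\mathrm{opt}(P,-\delta)$, respectively. The polygon has *vision-stability* $\delta$ if these two numbers agree. In that case both equal the ordinary optimum $\mathrm{opt}(P)$.

Note that every visible reflex vertex takes part. Informal accounts sometimes mention only vertices that cast a shadow, but the results of [12] need all of them. Otherwise every polygon whose kernel has an interior point would be stable for all $\delta$, although the arrangement of [12] may have no vertex in that kernel.

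### 2.2 Clearance of a Point

Let $d$ be the geodesic distance in $P$. The *clearance* of $y$ is $\rho(y)=d(y,R)$. It is the distance to the nearest visible reflex vertex, and it is $1$-Lipschitz with respect to $d$. For $y\notin R$, let $U(y)$ be the open disc of radius $\rho(y)$ about $y$. Let $B(y)$ be the component of $P\cap U(y)$ that contains $y$. We use three standard facts.

- **(F1)** Let $\Omega$ be convex, and let $X$ be a component of $P\cap\Omega$. If $X$ contains no reflex vertex, then $X$ is convex. Otherwise, every point of $X$ sees a reflex vertex in $X$.
- **(F2)** The set $B(y)$ contains no reflex vertex, is convex, and is open in $P$.
- **(F3)** If $d(p,q)<\rho(p)+\rho(q)$, then $p$ sees $q$.

For (F1), join two points by a polygonal path in $X$, and take a shortest path in the intersection of $P$ with its convex hull. This shortest path bends only at reflex vertices. Fact (F2) follows from (F1). For (F3), a path through a reflex vertex has length at least $\rho(p)+\rho(q)$.

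### 2.3 Angular Capacity of a Segment

If $p\ne q$ see each other, their *capacity* is
$$\kappa(p,q)=\max\{\angle pvq:\ v\in R\setminus\{p,q\},\ \Delta(p,v,q)\subseteq P\},$$
with $\max\emptyset=0$. We set $\kappa(p,p)=0$, and $\kappa(p,q)=\pi$ if $p$ does not see $q$. A reflex vertex that sees $p$ is at distance at least $\rho(p)$ from it. Hence
$$\kappa(p,q)\le\arcsin\big(|pq|/\rho(p)\big)\qquad\text{for }q\in B(p).\tag{1}$$

**Lemma 4 (Empty Triangle).** *Let $a\neq b$ see each other, and let $z\notin\{a,b\}$ see a non-reflex point of $\mathrm{seg}(a,b)$. Then there is a point $v\in\Delta(a,z,b)\setminus\{a,b\}$, equal to $z$ or to a reflex vertex, with $\Delta(a,v,b)\subseteq P$. In particular, if $z\in R$, then $\angle azb\le\kappa(a,b)$.*

*Proof.* If $z$ is collinear with $a$ and $b$, take $v=z$. If the open segment contains a reflex vertex, take that vertex. Otherwise, consider $z$ and the reflex vertices in $\Delta(a,z,b)\setminus\{a,b\}$ that see a non-reflex point of $\mathrm{seg}(a,b)$. Let $v$ be one of them closest to the line $ab$, and let $y$ be the point it sees.

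Remove from $\Delta(a,v,b)$ the corner $v$, and also each of $a,b$ that is reflex. The remainder $\Omega$ is convex. Let $X$ be the component of $P\cap\Omega$ containing $y$. If $X$ contained a reflex vertex, then by (F1) $y$ would see one in $X$, contradicting the choice of $v$. So $X$ is convex. Its closure contains $a$, $b$ and $v$, which gives $\Delta(a,v,b)\subseteq P$.

The last statement follows from $\angle avb\ge\angle azb$. ∎

**Lemma 5 (Triangle Inequality).** *Let $q\notin R$ and $\kappa(p,q)+\kappa(q,x)<\pi$. Then $p$ sees $x$. If also $p,x\notin R$, then $\kappa(p,x)\le\kappa(p,q)+\kappa(q,x)$.*

*Proof.* We may assume that the three points are distinct. The point $q$ sees both $p$ and $x$. Suppose that $p$ does not see $x$. Lemma 4 with $(a,b,z)=(q,x,p)$ gives a reflex vertex $v\in\Delta(p,q,x)$ that is not a corner and sees $q$. By Lemma 4 again,
$$\kappa(p,q)+\kappa(q,x)\ge\angle pvq+\angle qvx=2\pi-\angle pvx\ge\pi,$$
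a contradiction.

Now let $p,x\notin R$, and let $v\in R$ satisfy $\Delta(p,v,x)\subseteq P$. Then $v$ sees $p$ and $x$. Lemma 4 gives $\angle pvx\le\angle pvq+\angle qvx\le\kappa(p,q)+\kappa(q,x)$. ∎

We call a segment $\mathrm{seg}(p,x)\subseteq P$ *$\lambda$-clear* if $\rho(y)\ge\lambda\min(|py|,|yx|)$ for all its points $y$.

**Lemma 6 (Clear Segments).** *Let $0<\alpha\le\pi/2$ and $\lambda>0$.*

*(a) If $\kappa(p,x)\le\pi-\alpha$, then $\mathrm{seg}(p,x)$ is $\sin(\alpha/2)$-clear.*

*(b) If $\mathrm{seg}(p,x)$ is $\lambda$-clear, then $\kappa(p,x)\le\pi-\arctan\lambda$.*

*Proof.* (a) An inner point $y$ of the segment is not reflex, since $\kappa(p,x)<\pi$. Suppose that $y$ sees a reflex vertex $v$ with $|vy|<\sin(\alpha/2)\min(|py|,|yx|)$. Then $\Delta(p,v,x)$ has angles less than $\alpha/2$ at $p$ and at $x$. So $\angle pvx>\pi-\alpha$, contrary to Lemma 4.

(b) Let $v\in R\setminus\{p,x\}$ satisfy $\Delta(p,v,x)\subseteq P$ and $\angle pvx=\pi-\phi$, with $\phi<\pi/2$. The foot $y$ of the altitude from $v$ is an inner point of the segment. Both base angles are at most $\phi$, so $\rho(y)\le|vy|\le\tan\phi\cdot\min(|py|,|yx|)$. Thus $\tan\phi\ge\lambda$. ∎

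**Lemma 7 (Diminished Vision).** *If $x\in\mathrm{vis}_{-\delta}(p)$, then $\kappa(p,x)\le\pi-\delta/3$.*

*Proof.* The point $x$ is a limit of points $x'\in\mathrm{vis}(p)$ that lie in no set $A(p,v,\delta)$. These satisfy $\kappa(p,x')<\pi-\delta$, so $\mathrm{seg}(p,x')$ is $\sin(\delta/2)$-clear. As $P$ is closed and $\rho$ is continuous, the same holds for $\mathrm{seg}(p,x)$. Apply Lemma 6(b), noting that $\arctan\sin(\delta/2)\ge\delta/3$ for $\delta\le1$. ∎

## 3 One-Shot Algorithm

In this section, we prove Theorems 1 and 2. For the rest of the paper, fix
$$\alpha=\arctan(\delta/4)\in[\delta/5,\delta/4],\qquad \beta=\arctan(\delta/500)\in[\delta/1000,\delta/500].$$
A finite set $S\subseteq P\setminus R$ is *separated* if $\kappa(p,q)>\beta$ for all distinct $p,q\in S$.

### 3.1 Size of a Separated Set

Put $\theta=\beta/10$. We first show that an annulus needs few classes, whatever the ratio of its radii.

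**Lemma 8 (Annulus).** *Let $o$ be a point and $0\le a<b\le\infty$. The points $p\ne o$ with $2a\le|op|\le2b/3$ can be split into $O(1/\delta^2)$ classes with the following property. If $p,q$ are in one class, and $|oz|\le a$ or $|oz|\ge b$, then $\angle pzq\le\beta$.*

*Proof.* Use complex coordinates with $o=0$. Label $p$ by the integer parts of
$$\arg(p)/\theta,\qquad a/(\theta|p|),\qquad |p|/(\theta b).$$
Each takes $O(1/\theta)$ values. The last two are monotone in $|p|$, so together they take only $O(1/\theta)$ values. This gives $O(1/\theta^2)$ classes.

Let $p,q$ have the same label. If $|z|\le a$, write
$$\frac{p-z}{q-z}=\frac pq\Big(1+\frac{z/q-z/p}{1-z/q}\Big).$$
Here $|z/q-z/p|\le3\theta/2$ and $|1-z/q|\ge1/2$, so $\angle pzq\le\theta+\arcsin3\theta\le\beta$. If $|z|\ge b$, then $|p-q|\le5\theta b/3$ and $|q-z|\ge b/3$, so $\angle pzq\le\arcsin5\theta\le\beta$. ∎

We need the following consequence of well-separated pair decompositions [6]. There are $O(r)$ *representative* pairs $(v',w')\in R^2$ such that any distinct $v,w\in R$ have a representative with $|vv'|,|ww'|\le|vw|/4$.

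**Lemma 9 (Packing).** *A separated set $S$ has $O(r/\delta^2)$ points.*

*Proof.* For $p\in S$, fix a visible reflex vertex $v(p)$ at distance $\rho(p)$. Call $p$ *wide* if $P$ contains a triangle $\Delta_p=\Delta(p,v(p),z)$ with angle $30^\circ$ at $v(p)$ and $|v(p)z|=\rho(p)/4$. Otherwise, call $p$ *narrow*.

**Narrow points.** Split the interior angle at each reflex vertex $v$ into at most $72$ wedges of angle at most $5^\circ$. Let $T$ be the set of narrow points $p$ with $v(p)=v$ in one wedge. It suffices to show $|T|=O(1/\delta^2)$. Let $p_0$ and $q$ be the points of $T$ nearest to and farthest from $v$. Put $a=|vp_0|/2$ and $b=3|vq|/2$.

For $p\in T$, the segment from $v$ to $p$, without $v$, lies in $U(q)$. Near $v$, all these segments are connected within the wedge. So $T\subseteq B(q)$.

We claim that every $z\in\overline{B(q)}\cap\partial U(q)$ satisfies $|vz|\le a$ or $|vz|\ge b$. Suppose not. Then $\cos\angle qvz=|vz|/(2|vq|)\in(0,3/4)$, and hence $36^\circ<\angle p_0vz<95^\circ$. By convexity of $\overline{B(q)}$, the triangle $\Delta(p_0,v,z)$ lies in $P$. It contains the sector at $v$ of radius $a\cos47.5^\circ>|vp_0|/4$. So $p_0$ is wide, a contradiction.

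Apply Lemma 8 with $o=v$, and let $p,p'\in T$ be distinct points of one class. They see each other, since both lie in $B(q)$. Let $w\in R$ satisfy $\Delta(p,w,p')\subseteq P$. As $w\notin B(q)$, the segment from $p$ to $w$ contains a point $z\in\overline{B(q)}\cap\partial U(q)$. By the claim, $\angle pwp'\le\angle pzp'\le\beta$. Thus $\kappa(p,p')\le\beta$, which is impossible. So every class contains at most one point of $T$.

**Wide points.** We have $\Delta_p\setminus\{v(p)\}\subseteq B(p)$. By (F3), if $\Delta_p$ and $\Delta_q$ share an interior point, then $p$ sees $q$. We will split the wide points into $O(r/\delta^2)$ classes with two properties.

1. Two points of a class that see each other have capacity at most $\beta$.
2. Each class has a set $Z$ such that $\Delta_p\cap Z\neq\emptyset$ and $\operatorname{diam}Z\le\rho(p)$ for all its points $p$.

By the first property, the triangles of a class have disjoint interiors. They are all similar. Shrink each about a point of $Z$ to the size of the smallest one. Comparing areas then shows that the class has $O(1)$ points.

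It remains to define the classes. Let $p$ be wide, $v=v(p)$ and $t=\rho(p)$.

*Case 1: some $w\in R$ has $t/10\le|vw|\le10t$.* Let $(v',w')$ represent $(v,w)$, and put $h=|v'w'|$. Then $t/20\le h\le15t$ and $|pv'|\le70h$. Classify $p$ by the representative and by the square containing $p$ in a grid of width $\theta h/30$. This gives $O(1/\theta^2)$ classes per representative. The square has diameter at most $\theta t$. It serves as $Z$, and the first property follows from (1).

*Case 2: there is no such $w$.* Let $Z$ be the set of reflex vertices at distance less than $t/10$ from $v$. Then $\operatorname{diam}Z<t/5$ and $\operatorname{dist}(Z,R\setminus Z)>9t$. Two subsets of $R$ whose diameters are smaller than their distances to the rest of $R$ are nested or disjoint. So fewer than $2r$ sets $Z$ occur. For each, fix $o\in Z$ and apply Lemma 8 with $a=\operatorname{diam}Z$ and $b=\operatorname{dist}(o,R\setminus Z)$. The point $p$ lies in the annulus, as $0.9t\le|op|\le1.1t$. Classify $p$ by $Z$ and its class in this annulus. The first property follows from Lemma 8, and the second from $v\in\Delta_p\cap Z$. ∎

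### 3.2 Description of the Algorithm

As in [12], we begin by shooting rays from every reflex vertex until they leave $P$. We use $O(1/\delta)$ fixed directions, with gaps of at most $\beta$. For instance, take the integer points on the boundary of $[-k,k]^2$, where $k=\lceil1000/\delta\rceil$. The resulting arrangement has $O(r^2/\delta^2)$ faces, all convex. Pick a point $s_f$ in the interior of each face $f$.

Every non-reflex point $p$ of the closed face $f$ satisfies $\kappa(p,s_f)\le\beta$. Indeed, suppose that $\Delta(p,v,s_f)\subseteq P$ has a larger angle at $v\in R$. Then a ray from $v$ meets the open segment between $p$ and $s_f$. But this segment lies in the interior of $f$.

Next, go through the points $s_f$ and greedily select a maximal separated subset $S$. By Lemma 5,
$$\text{every }p\in P\setminus R\text{ has some }w\in S\text{ with }\kappa(p,w)\le2\beta.\tag{2}$$
The witness set is $S$, and the candidate set is $C=S\cup R$. A candidate $c$ *covers* a witness $w$ if $\kappa(c,w)\le\pi-\alpha$. The algorithm solves the integer program
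$$\min\sum_{c\in C}x_c\qquad\text{subject to}\qquad\sum_{c\text{ covers }w}x_c\ge1\ \ (w\in S),\qquad x_c\in\{0,1\}.$$

### 3.3 Correctness

**Lemma 10 (Covers).**

*(a) Some set of at most $\mathrm{opt}(P,-\delta)$ candidates covers all witnesses.*

*(b) If every $w\in S$ has some $c\in G\subseteq C$ with $\kappa(c,w)<\pi-2\beta$, then $G$ guards $P$.*

*Proof.* (a) Take an optimal set of diminished guards. Keep those in $R$, and replace each other guard $g$ by a point $c\in S$ with $\kappa(c,g)\le2\beta$. By Lemmas 7 and 5, every witness has capacity at most $\pi-\delta/3+2\beta\le\pi-\alpha$ to one of the resulting points.

(b) By (2) and Lemma 5, $G$ sees every non-reflex point. Visibility regions are closed, so $G$ sees $P$. ∎

*Proof of Theorems 1 and 2.* Lemma 9 gives $|C|=O(r/\delta^2)$. For $p\in R$, take $c=p$. For $p\notin R$, take $c$ from (2). Then $\mathrm{vis}_{-\delta}(p)\subseteq\mathrm{vis}(c)$ by Lemmas 7 and 5. Replacing each guard of an optimal diminished solution in this way proves the last sentence of Theorem 1. Since $\alpha>2\beta$, Lemma 10 shows that the integer program returns a guard set of size at most $\mathrm{opt}(P,-\delta)$.

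We only evaluate $\kappa(p,q)$ when one of the points is non-reflex. By Lemma 4, we may then maximize over the reflex vertices that see both points. So $O(r)$ visibility tests suffice. The greedy selection and the construction of the program need $O(r^3/\delta^4)$ evaluations, and all steps take polynomial time.

In a simple polygon, ray shooting and visibility tests take $O(\log n)$ time after $O(n\log n)$ preprocessing [11]. Building the arrangement takes $O(n\log n+r^2\delta^{-2}\log(2r/\delta))$ time. This gives the stated bound. ∎

### 3.4 Lower Bound

**Proposition 11.** *For all sufficiently small $\delta$ and every $k\ge1$, there is a simple polygon with $r=4k$ reflex vertices in which every set $C$ with the first property of Theorem 1 has size $\Omega(r/\delta^2)$.*

*Proof.* Attach to $[-1,1]^2$ the arm $A_1=[1,2]\times[\frac12,1]$ and its successive counterclockwise rotations $A_2,A_3,A_4$ by $90^\circ$. The reflex vertices are $v_1=(1,\frac12)$ and its rotations $v_i$. Take $k$ copies, each shifted by $(4,\frac32)$ from the previous one. Then $A_1$ of one copy continues into $A_3$ of the next.

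Consider one copy, with its centre as the origin, and a point $p$ within distance $1/100$ of the centre. Turn the direction $v_i-p$ counterclockwise by $2\delta$. Let $x_i$ be the point at distance $1/10$ from $v_i$ in the new direction. Then $x_i\in A_i\cap\mathrm{vis}_{-\delta}(p)$.

Let $H_i$ be the closed half-plane to the left of the directed line $v_ix_i$. It contains $p$, at distance at most $3\delta$ from its boundary. With indices modulo $4$, the outer normal of $H_{i+1}$ is within $2^\circ$ of the direction of $v_i$.

Let $c$ see all four points $x_i$. The opening of $A_i$ lies in $H_i$. So $c$ lies in $H_i$ or in the part $P_i$ of the polygon behind that opening. Every point of $P_i$ has norm at least $1$ and direction within $40^\circ$ of $v_i$. Thus $P_i$ misses both $H_{i+1}$ and $P_{i+1}$, and so $c\notin P_i$. Hence $c$ lies in all four half-planes, which forces $|cp|\le6\delta$. As $p$ was arbitrary, $C$ has $\Omega(1/\delta^2)$ points near the centre of each copy. ∎

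## 4 Polynomial-Time Algorithm

In this section, $P$ is simple, and we prove Theorem 3. We build an acyclic *sight graph* $\Gamma$ with the candidates as sources and the witnesses as sinks. Every covering pair gives a directed path. Paths may share nodes, which creates new reachable pairs. We show that the new pairs are still good enough for Lemma 10(b), and then we bound the treewidth.

Put $\lambda=\delta/11$ and $\varepsilon=1/\lceil1000/\lambda\rceil$. Since $\lambda\le\sin(\alpha/2)$, Lemma 6(a) shows that the segment of every covering pair is $\lambda$-clear.

### 4.1 Building the Sight Graph

**Frames.** Rotate the plane by a multiple of $90^\circ$, and call the resulting coordinates $(X,Y)$. Pick $\sigma\in\varepsilon\mathbb Z\cap[-1,1]$ and set
$$u=X,\qquad z=(Y-\sigma X)/\varepsilon.$$
We call $(u,z)$ a *frame*. There are $O(1/\delta)$ frames. Every directed segment has a frame in which it runs to the right with slope in $[-1,1]$.

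Slopes and grid squares refer to the frame, while lengths remain Euclidean. A vertical segment has length $\varepsilon|\Delta z|$. A segment with slope in $[-4,4]$ has length between $|\Delta u|$ and $1.42|\Delta u|$.

**Lemma 12 (Tube).** *Let $\Omega$ be a convex set whose projection to the $u$-axis is an interval $I$. Let $\gamma:I\to P\cap\Omega$ be continuous, with $u(\gamma(t))=t$. Suppose that for each $t$ the vertical fibre of $\Omega$ over $t$ is shorter than $\rho(\gamma(t))$. Then the component of $P\cap\Omega$ containing $\gamma$ is convex, and each of its points $q$ sees $\gamma(u(q))$.*

*Proof.* Let $X$ be the set of points $q\in\Omega$ that see $\gamma(u(q))$. It is connected, and it is closed in $P\cap\Omega$. Let $q\in X$ and $y=\gamma(u(q))$. Then $q\in B(y)$, so $q$ is not reflex. For $q'\in P\cap\Omega$ near $q$, both $q'$ and $\gamma(u(q'))$ lie in $B(y)$, and so they see each other. Thus $X$ is also open in $P\cap\Omega$. It is therefore a component, and it is convex by (F1). ∎

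**Tiles.** For $e\in S$, let $\tau(e)=\rho(e)$. For $e\in R$, let $\tau(e)$ be the Euclidean distance to the nearest other point of $C$. Define the integer $j(e)$ by $2^{j(e)}\le\tau(e)/100<2^{j(e)+1}$. In a given frame, let $Q_j(e)$ be the half-open dyadic square of side $2^j$ that contains $e$.

Let $c$ cover $w\ne c$. Choose a frame in which $\mathrm{seg}(c,w)$ runs to the right with slope in $[-1,1]$. Define $m$ by
$$4\cdot2^m\le u(w)-u(c)<8\cdot2^m.$$
The pair is *short* if $m\le\max(j(c),j(w))$. A pair with $c=w$ also counts as short. Short pairs satisfy $|cw|\le\max(\tau(c),\tau(w))/8$.

For any other covering pair, let $a_j$ be the left abscissa of $Q_j(c)$ plus $2\cdot2^j$. Let $b_j$ be the left abscissa of $Q_j(w)$ minus $2^j$. Then
$$2^j<a_j-u(c)\le2\cdot2^j,\qquad 2^j\le u(w)-b_j<2\cdot2^j,\qquad a_m<b_m.\tag{3}$$
We assign the following tiles to the pair, from left to right.

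| Type | Level | $u$-range | Squares |
|---|---|---|---|
| forward | $j=j(c),\dots,m-1$ | $[a_j,a_{j+1}]$ | $Q_j(c)$ |
| middle | $j=m$ | $[a_m,b_m]$ | $Q_m(c),\ Q_m(w)$ |
| backward | $j=m-1,\dots,j(w)$ | $[b_{j+1},b_j]$ | $Q_j(w)$ |

A tile of level $j$ has *size* $s=2^j$. Its $z$-range is that of its first listed square, enlarged by $8s$ at both ends. The segment $\mathrm{seg}(c,w)$ crosses each tile from its left side to its right side. The *label* of a tile consists of its frame, its type and its squares. A dyadic square determines its parent, so the label determines the tile.

**Nodes and arcs.** The *region* of a tile is the component of its intersection with $P$ that contains the piece of $\mathrm{seg}(c,w)$. A *tile node* is a label together with a region. Different covering pairs may generate the same node.

The graph $\Gamma$ has these tile nodes, a source for each $c\in C$, and a separate sink for each $w\in S$. A short pair contributes the arc from source $c$ to sink $w$. Any other covering pair contributes the path from source $c$ through its tile nodes to sink $w$. Along any directed path, the levels increase up to one middle node and then decrease. So $\Gamma$ is acyclic.

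**Lemma 13 (Regions).** *The region of a tile node of size $s$ is convex, and $\lambda s/2\le\rho\le250s$ on it.*

*Proof.* Take a pair $(c,w)$ that generates the node. By (3), its piece in the tile is at distance at least $s$ from both $c$ and $w$. So $\rho\ge\lambda s$ on the piece. The fibres of the tile have length $17\varepsilon s<\lambda s/2$. By Lemma 12, the region is convex, and each of its points is within geodesic distance $17\varepsilon s$ of the piece. This gives the lower bound.

For the upper bound, the piece is within geodesic distance $12s$ of an endpoint $e$ with $s\ge2^{j(e)}$. This endpoint has $\rho(e)\le200s$. ∎

### 4.2 Correctness

**Lemma 14 (Splicing).** *If $\Gamma$ has a directed path from source $c$ to sink $w$, then $\kappa(c,w)<\pi-2\beta$.*

*Proof.* If the path is a single arc, then $c$ covers $w$ and we are done. Otherwise all its tile nodes share a frame. The first has the square $Q_{j(c)}(c)$, and each arc up to the middle node passes to the parent square. The same holds backwards from $w$. So the tiles are those of the table for $c$, $w$ and some $m>\max(j(c),j(w))$, and (3) holds.

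The middle node was generated by a pair lying in the same squares of level $m$ as $c$ and $w$. Hence
$$3\cdot2^m<u(w)-u(c)<9\cdot2^m,\qquad|z(w)-z(c)|<10\cdot2^m.$$
In particular, the line $z=\ell(t)$ through $c$ and $w$ has slope at most $10/3$ in absolute value. Put $\mu(t)=\min(t-u(c),\,u(w)-t)$. By (3), we have $s\le\mu\le5s$ over each tile of size $s$.

We now build a curve $\gamma$ in $P$ from $c$ to $w$. Each arc was generated by some segment. For the first arc, take the piece of that segment from $c$ to the first tile. For the last arc, take the piece from the last tile to $w$. For every other arc, the segment supplies a point in both regions, on the vertical line between the two tiles. Join consecutive points inside the convex regions. The result is a continuous graph $\gamma$ over $[u(c),u(w)]$. We claim that
$$|z(\gamma(t))-\ell(t)|\le23\mu(t),\qquad\rho(\gamma(t))\ge\lambda\mu(t)/10.\tag{4}$$

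Over a forward tile of size $s$, the values $z(\gamma(t))$ and $\ell(t)$ differ from $z(c)$ by at most $9s$ and $40s/3$, respectively. Over the middle tile, the bounds are $9s$ and $10s$. Backward tiles are symmetric to forward tiles. Together with Lemma 13, this gives (4) over all tiles.

Over the first piece, $\mu(t)=t-u(c)$. This piece has slope in $[-1,1]$ and lies in the first half of a $\lambda$-clear segment starting at $c$. So (4) holds there as well. The last piece is symmetric.

Consider the convex set
$$\Omega=\{(t,z):\ u(c)<t<u(w),\ |z-\ell(t)|\le23\mu(t)\}.$$
Its fibres have length $46\varepsilon\mu<\lambda\mu/10$, so Lemma 12 applies. The component containing $\gamma$ is convex and has $c$ and $w$ in its closure. It therefore contains the open segment between them. A point $y$ of this segment, with $t=u(y)$, sees $\gamma(t)$. By (4),
$$\rho(y)\ge\lambda\mu(t)/10-23\varepsilon\mu(t)\ge0.077\,\lambda\mu(t)\ge\frac\lambda{20}\min(|cy|,|yw|).$$
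Lemma 6(b) now gives $\kappa(c,w)\le\pi-\arctan(\delta/220)<\pi-2\beta$. ∎

### 4.3 Treewidth

We compare $\Gamma$ with a planar graph, which is used only in the analysis.

**Territories.** The *territory* of a tile node is its region. The territory of a source or sink $e$ is $\{y\in P:d(e,y)\le\tau(e)/8\}$. Territories are compact and connected, and adjacent nodes have intersecting territories. A reflex vertex lies in no territory except its own.

**Cells.** Return to the original coordinates. Starting from a square that contains $P$, build a quadtree. Split a square $Q$ of side $h$ whenever $\operatorname{dist}(Q,R)<20h$ and $h>\eta$. Call a leaf *regular* if $\operatorname{dist}(Q,R)\ge20h$. We choose $\eta>0$ so small that every other leaf meets at most one territory. The parent of each leaf was split, so
$$\text{every point of a leaf of side }h\text{ is within Euclidean distance }43h\text{ of }R.\tag{5}$$

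The *cells* are the closed faces into which the leaves cut $P$. Let $G$ be the dual graph, with one extra vertex $\infty$ for the exterior of $P$. It is planar. The cells containing a given point are connected in $G$. Hence so are the cells that meet any connected subset of $P$.

**Lemma 15 (Load).** *Every cell meets the territories of $O(1/\delta^2)$ nodes.*

*Proof.* Let $K$ be a cell in a regular leaf of side $h$. It is convex. Fix $y\in K$ and put $\rho_0=\rho(y)\ge20h$. Then $\operatorname{diam}K\le\rho_0/14$.

*Reflex vertices.* Suppose that $K$ meets the territories of distinct $v,v'\in R$. Then $20h\le|vv'|/8$ and $|vv'|\le|vv'|/4+\sqrt2h$. These inequalities contradict each other.

*Points of $S$.* If the territory of $e\in S$ meets $K$, then $d(e,y)\le(\rho_0+d(e,y))/8+\rho_0/14$. So $d(e,y)<\rho_0/4$. All such points lie in $B(y)$ and have clearance at least $3\rho_0/4$. Since $S$ is separated, (1) shows that their pairwise distances exceed $\beta\rho_0/3$. So there are $O(1/\delta^2)$ of them.

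*Tile nodes.* By Lemma 13, a region that meets $K$ has size $s$ between $\rho_0/300$ and $3\rho_0/\lambda$. Fix a frame. The cell has extent $O(\rho_0)$ in $u$ and $O(\rho_0/\varepsilon)$ in $z$. In frame coordinates, a tile lies within $O(s)$ of the squares of its label. So the number of labels of size $s$ whose tile meets $K$ is
$$O\Big(\big(1+\tfrac{\rho_0}s\big)\big(1+\tfrac{\rho_0}{\varepsilon s}\big)\Big)=O\Big(1+\frac{\rho_0}{\varepsilon s}\Big).$$
The intersection of $K$ with a tile is convex, so at most one region per label meets $K$. Summing over the powers of two $s$ gives $O(1/\varepsilon+\log(1/\lambda))=O(1/\delta)$ nodes. There are $O(1/\delta)$ frames. ∎

The next lemma is where we need $P$ to be simple.

**Lemma 16 (Escape).** *Every cell is at distance $O(\log2r)$ from $\infty$ in $G$.*

*Proof.* For an interior point $y$ of $P$, let $t(y)=\operatorname{dist}(y,\partial P)$. Let $N(y)$ be the number of reflex vertices within Euclidean distance $3t(y)$ of $y$. We describe a step that halves $N$.

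Put $t=t(y)$, and let $b$ be a boundary point nearest to $y$. The boundary $\partial P$ is connected. It contains a point farther than $t$ from $b$, which we find by extending the ray from $b$ through $y$. So it meets the circle of radius $t$ about $b$.

Walk from $y$ along this circle until the distance to $\partial P$ first equals $t/10$, and call that point $y'$. Let $y''$ be the point of $\mathrm{seg}(y,b)$ at distance $t/10$ from $b$. Then $t(y')=t(y'')=t/10$ and $|y'y''|\ge0.9t$. The discs of radius $0.3t$ about $y'$ and $y''$ are disjoint, and both lie in the disc of radius $3t$ about $y$. Hence one of the two points has $N\le N(y)/2$. We move to it, along the arc or the segment.

Start at an interior point of the given cell. After at most $1+\log_2r$ steps, we have $N=0$. In a last step, we walk straight to the nearest boundary point.

Each step is a segment or a circular arc in $P$ of diameter at most $2t$, where $t$ is the value at its start. It stays at distance at least $t/10$ from $R$. By (5), it meets only leaves of side at least $t/430$. So it meets $O(1)$ leaves, each in $O(1)$ arcs, and therefore $O(1)$ cells. The whole walk meets $O(\log2r)$ cells. These are connected in $G$, and one of them is adjacent to $\infty$. ∎

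**Lemma 17 (Treewidth).** *The undirected graph underlying $\Gamma$ has treewidth $O(\delta^{-2}\log2r)$.*

*Proof.* A planar graph of radius $k$ has treewidth at most $3k+1$ [17]. By Lemma 16, $G$ has a tree decomposition of width $O(\log2r)$. In each bag, delete $\infty$ and replace every cell by the nodes whose territory meets it.

The cells that meet one territory are connected in $G$, so each node occurs in a connected set of bags. Adjacent nodes have intersecting territories, so they share a bag. We obtain a tree decomposition of $\Gamma$, and Lemma 15 bounds its width. ∎

### 4.4 Dynamic Programming

*Proof of Theorem 3.* Compute $S$ and $C$ as in Section 3.2, taking each $s_f$ to be the centroid of three non-collinear vertices of $f$. All points have rational coordinates of polynomial length. The angles $\alpha$ and $\beta$ have rational tangents, so all comparisons are exact.

The nonzero distances between points of $C$ lie between $2^{-L^{O(1)}}$ and $2^{L^{O(1)}}$. Thus each covering pair has $L^{O(1)}$ tiles. By Lemma 13, two pieces in the same tile belong to the same region exactly if their left endpoints see each other. So $\Gamma$ can be built in time polynomial in $L$ and $1/\delta$.

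We seek a smallest set of sources from which every sink is reachable. By Lemma 10(a), it has size at most $\mathrm{opt}(P,-\delta)$. By Lemmas 14 and 10(b), it guards $P$.

Since $\Gamma$ is acyclic, the following task is equivalent. Choose a set $W$ of nodes that contains all sinks and as few sources as possible, such that every non-source in $W$ has an in-neighbour in $W$.

For a graph with $N$ nodes and treewidth $k$, a tree decomposition of width at most $5k+4$ can be computed in time $2^{O(k)}N$ [4]. We run the usual dynamic program for domination problems on it. Each node of a bag is in one of three states:

- outside $W$;
- in $W$ and still in need of an in-neighbour;
- in $W$ and satisfied.

A node in the second state may not be forgotten. The dynamic program takes time $2^{O(k)}N$. By Lemma 17, $k=O(\delta^{-2}\log2r)$, so the total running time is $(2r)^{O(1/\delta^2)}L^{O(1)}$. ∎
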